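# Mean-field phase diagram of zero-range processes with diffusion: an infinite-order transition and a multicritical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field steady-state problem for an urn model in which whole urns move with rate $\alpha$ and single particles leave an urn of occupation $k$ with rate $1+b/k^\sigma$, $0<\sigma\le1$. No form is assumed for the distribution. There is exactly one steady state at each density up to a finite critical value, and none above it. For $\sigma=1$ we prove the exponents that Levine, Mukamel and Ziv obtained from a power-law ansatz, and show that the transition between their two regimes is of infinite order. The amplitude of the $k^{-5/2}$ tail and the singular part of the critical density vanish as $\exp(-C_*/\sqrt{b^*-b})$, with $C_*$ explicit, and the distribution at $b^*$ decays as $k^{-3}(\ln k)^{-2}$. For $1/2<\sigma<1$ the $5/2$ phase is separated from a stretched-exponential phase by a single multicritical line with exponent $2+\sigma$. For $\sigma\le1/2$ any $b>0$ destroys the $5/2$ phase.

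## 1. Introduction

Urn models give a simple description of phase separation in driven systems, with the occupation of an urn representing the length of a domain [1, 2]. Phase separation then corresponds to condensation, which occurs when homogeneous steady states cannot hold more than a critical density $\phi_c$.

Two routes to condensation are well known. In the zero-range process (ZRP), single particles hop with a rate $\omega_k$ that decreases with the occupation $k$. For $\omega_k=1+b/k^\sigma$ the critical distribution is $p_k\sim k^{-b}$ when $\sigma=1$, and a stretched exponential when $\sigma<1$ [1]. In the chipping model the hopping rate is constant, but whole urns also move and merge. Its mean-field critical distribution is $p_k\sim k^{-5/2}$ [3, 4]. The effects of dimension and bias were studied in [5, 6].

Levine, Mukamel and Ziv [7] combined the two processes for $\sigma=1$. They assumed $p_k\sim k^{-\tau}$ with $\tau>2$ and expanded the generating function about its singularity. They found $\tau=5/2$ below a threshold $b^*(\alpha)$ and a continuously varying $\tau>3$ above it. A local expansion of this kind does not show that a steady state exists, or which formal solution is realized. It also leaves open the behavior at and just below $b^*$, where $\phi_c$ was accessible only numerically. Related studies consider mass-dependent diffusion [8], mass-dependent fragment sizes [9] and other rates without detailed balance [10]. To our knowledge neither these questions nor the case $\sigma<1$ has been settled.

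In this paper we determine the mean-field phase diagram for all $\alpha>0$, $b\ge0$ and $0<\sigma\le1$. In Section 2 we construct all steady states and derive an exact identity for the critical one. In Section 3 we treat $\sigma=1$ and find the essential singularity at $b^*$. Its mechanism, slow passage between two merging fixed points, is familiar from percolation in growing networks [11, 12], and a singularity of the same form occurs in the Derrida–Retaux model [13]. In Section 4 we treat $\sigma<1$, where no differential equation is available. Each of these sections contains a precise summary (Results 1–3). Section 5 discusses the results and their scope.

## 2. Zero-range processes with diffusion

The whole content of a site moves to another site with rate $\alpha>0$. A single particle leaves a site of occupation $k\ge1$ with rate
$$\omega_k=1+b\,k^{-\sigma},\qquad b\ge0,\quad 0<\sigma\le1,$$
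and $\omega_0=0$. The mean-field equations of [7] read
$$\frac{\partial p_n}{\partial t}=\alpha\big[(p*p)_n-2p_n+\delta_{n0}\big]+\lambda(p_{n-1}-p_n)+\omega_{n+1}p_{n+1}-\omega_np_n ,\tag{1}$$
where $n\ge 0$, $p_{-1}=0$, $\lambda=\sum_k\omega_kp_k$, and $*$ denotes convolution.

A steady state is a probability distribution for which the right side vanishes. We write $\langle\cdot\rangle$ for averages over an occupation $m$ with law $p$, and $\phi=\langle m\rangle>0$ for the density. A sequence and its generating function carry the same letter, and $y=1-s$. The symbol $\sim$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants.

### 2.1. Steady states

Introduce the tails
$$F_n=\sum_{k>n}p_k,\qquad H_n=\sum_{k>n}\omega_kp_k,\qquad Z_n=\sum_{k\ge n}F_k=\langle(m-n)_+\rangle .$$
Then $p(s)=1-yF(s)$ and $\sum_k\omega_kp_ks^k=\lambda-yH(s)$, so the steady-state equations are equivalent to
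$$H(s)=\lambda+\lambda sF(s)+\alpha sF(s)^2 .\tag{2}$$
Since $H\le\omega_1F$, the density $\phi=F(1)$ is finite. Summation by parts expresses $F$ through $H$:
$$F_n=\sum_{k>n}\frac{H_{k-1}-H_k}{\omega_k}=\frac{H_n}{\omega_{n+1}}+\sum_{k>n}\Big(\frac1{\omega_{k+1}}-\frac1{\omega_k}\Big)H_k\equiv(KH)_n .\tag{3}$$

The matrix $K$ is nonnegative and upper triangular, and its rows sum to one. Its column sums are $1/\omega_1$ for $k=0$ and $(k+1)/\omega_{k+1}-k/\omega_k$ for $k\ge1$. They are at most one, because $k-k/\omega_k=bk/(k^\sigma+b)$ is nondecreasing. Hence $K$ does not increase the $\ell^1$ norm $\|\cdot\|$.

A steady state is therefore a fixed point of the order-preserving map
$$\mathcal T_\lambda F=K\big(\lambda+\lambda sF+\alpha sF^2\big)$$
on nonnegative summable sequences. We now regard $\lambda>0$ as a free parameter. For a fixed point we define $H$ by (2), and set $\phi=\|F\|$ and $d=1-\lambda-2\alpha\phi$.

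**(i) Every fixed point has $d\ge0$.** Equation (3) gives $H_k\le\omega_{k+1}F_k$, and together with (2) it shows that all $F_n$ are positive. Sum the coefficients of (2) beyond $n$ and use $\sum_{i+j\ge n}F_iF_j\ge\phi^2-(\phi-Z_n)^2$. This gives
$$\omega_{n+2}Z_{n+1}\ge(\lambda+2\alpha\phi-\alpha Z_n)Z_n .\tag{4}$$
Since $0<Z_{n+1}\le Z_n\to0$, it follows that $d\ge0$.

**(ii) Uniqueness.** If a fixed point $F$ exists, the iterates $\mathcal T_\lambda^j0$ increase to a fixed point $F^\lambda\le F$. Moreover
$$\|F-F^\lambda\|\le\big(\lambda+\alpha\|F\|+\alpha\|F^\lambda\|\big)\|F-F^\lambda\| .$$
If $F\ne F^\lambda$, the prefactor is less than one by (i), which is impossible.

**(iii) Existence.** A fixed point at $\lambda$ bounds the iterates at every smaller parameter. The admissible $\lambda$ therefore form an interval, on which $\phi$ is strictly increasing.

Suppose $d>0$ at $\lambda$; we include the case $\lambda=0$, $F=0$. On the ball $\|F-F^\lambda\|\le r$ we have
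$$\|\mathcal T_{\lambda'}F-F^\lambda\|\le|\lambda'-\lambda|(1+\phi+r)+(1-d+\alpha r)r ,$$
and $\mathcal T_{\lambda'}$ has Lipschitz constant at most $\lambda'+2\alpha(\phi+r)$. For small $r$ and $\lambda'$ near $\lambda$, it is thus a contraction of the ball. So the branch continues, continuously in $\ell^1$, as long as $d>0$. By (i) and monotone convergence it includes its endpoint $\lambda_c<1$, where $d=0$.

**(iv) Positivity.** Given $F^\lambda$, put $p_0=1-F_0$ and $p_n=F_{n-1}-F_n$. By (3), $\omega_np_n=H_{n-1}-H_n$ for $n\ge1$. Hence $p$ is a stationary solution of (1), and it remains to check its sign.

Equation (2) gives $H_{n+1}\le(\lambda+\alpha\phi)\sup H$. Therefore $\sup H=H_0=\lambda$ and $F_0\le\lambda<1$, so $p_0>0$.

Let $\lambda<\lambda_c$. The first moments $E_j$ of the iterates obey $E_{j+1}\le\lambda\phi+\alpha\phi^2+(1-d)E_j$, so $\sum nF_n<\infty$. Let $x_n$ and $p_n^+$ be the negative and positive parts of $p_n$, and put $X=\sum x_n$ and $\mu=\sum nx_n$. By dominated convergence $\mu$ is continuous on $[0,\lambda_c)$. For $n\ge1$, equation (1) implies
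$$(\omega_n+\lambda+2\alpha F_0)x_n\le\omega_{n+1}x_{n+1}+\lambda x_{n-1}+2\alpha\sum_{k=1}^{n-1}p_k^+x_{n-k}.$$
Multiply by $n$ and sum, using $\sum_{k\ge1}p_k^+=F_0+X$ and $\sum kp_k^+=\phi+\mu$. The result is $(d-4\alpha\mu)X\le0$. Thus either $\mu=0$ or $\mu\ge d/4\alpha>0$. Since $\mu=0$ at $\lambda=0$, continuity gives $\mu\equiv0$. Positivity at $\lambda_c$ follows by taking the limit.

Finally, for nonincreasing $H$ the first expression in (3) decreases with $b$. The critical $F$ at $b$ therefore bounds the iterates at the same $\lambda$ and any larger $b$. We have shown the following.

**Result 1.** *There is exactly one steady state for each $0<\phi\le\phi_c$, and none for $\phi>\phi_c$. The critical state is the only one with $\lambda+2\alpha\phi=1$, so $\phi_c=(1-\lambda_c)/2\alpha$. At fixed $\alpha$ and $\sigma$, $\lambda_c$ is nondecreasing in $b$.*

### 2.2. An identity for the critical state

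From now on all quantities refer to the critical state, and $\lambda=\lambda_c$. Define
$$v_0=1,\qquad v_n=2\alpha Z_n\quad(n\ge1),\qquad V_n=\sum_{k\le n}v_k .$$
The sequence $v_n$ decreases to zero. Its sum is
$$V=\lambda+\alpha\langle m(m+1)\rangle\in(1,\infty].$$
Because $\lambda+2\alpha\phi=1$, we have $1-\lambda s-2\alpha sF(s)=y\,v(s)$. Put $R=H-F$, so that $R_n=b\sum_{k>n}k^{-\sigma}p_k$. Completing the square in (2) gives
$$y^2v(s)^2=(1-\lambda s)^2+4\alpha s\,\big(R(s)-\lambda\big).\tag{5}$$

For $c=v*v$, the coefficient of $s^{n+2}$ in (5) is
$$c_{n+2}-2c_{n+1}+c_n=\lambda^2\delta_{n0}+4\alpha R_{n+1}.$$
Thus $c_n$ is convex. It is also nonnegative and $o(n)$, so it decreases to a limit $\beta\ge0$. Summing twice from infinity, we obtain
$$(v*v)_n=\beta+\lambda^2\delta_{n0}+2\alpha b\,\langle f_n(m)\rangle ,\tag{6}$$
where $f_n(m)=m^{-\sigma}(m-n)(m-n-1)$ for $m>n$, and $f_n(m)=0$ otherwise.

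The rest of the paper rests on this identity. Equation (6) at $n=0$ and equation (5) at $s=1$ give two sum rules,
$$\beta=1-\lambda^2-2\alpha b\langle f_0(m)\rangle,\qquad 4\alpha b\sum_{k\ge1}k^{1-\sigma}p_k=4\alpha\lambda-(1-\lambda)^2 .\tag{7}$$
Monotonicity of $v$ and $c$ gives
$$(n+1)v_n^2\le c_n\le1 .\tag{8}$$

If $\beta>0$, then $v(s)\sim\sqrt{\beta/y}$ as $s\uparrow1$. Karamata's Tauberian theorem and the monotone density theorem [14, §1.7] give $v_n\sim\sqrt{\beta/\pi n}$, and then
$$F_n\sim\frac1{4\alpha}\sqrt{\frac\beta\pi}\;n^{-3/2}.\tag{9}$$
So $\beta$ fixes the amplitude of the $\tau=5/2$ law and serves as an order parameter.

## 3. Chipping rates $1+b/k$

For $\sigma=1$ we have $\langle f_0\rangle=\phi-F_0$, and the second sum rule determines $bF_0$. Hence
$$\beta=(1+2\alpha+b)\lambda-\tfrac32\lambda^2-b+\tfrac12 .\tag{10}$$
Since $0\le f_n(m)\le(m-n)_+$, equation (6) gives, for $0\le s<1$,
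$$\beta/y\le v^2\le\beta/y+\lambda^2+b(v-\lambda).\tag{11}$$

Also $s(yR)'=-b(F_0-yF)$. Multiply (5) by $y/s$, apply $s\,d/ds$, and eliminate $F$ and $F_0$. Using (10), one finds
$$2sy\,vv'=(1+2s)v^2-2bv+2b-1-2\lambda^2s-2\beta s/y .$$
In the variable $t=-\ln y$, with a dot denoting $d/dt$, this becomes
$$2v\dot v=G(v)-\frac{(v-1)(2b-1-v)}{e^t-1}-2\beta e^t ,\tag{12}$$
where
$$G(v)=3\Big(v-\frac b3\Big)^2-\frac{\Delta(b,\lambda)}3,\qquad \Delta(b,\lambda)=b^2-6b+3+6\lambda^2 .$$
We know in advance that $v$ starts from $1$ at $t=0$ and is strictly increasing. This selects the solution.

### 3.1. The threshold

The smaller root of the right side of (10) is
$$\lambda_0(b)=\tfrac13\big(1+2\alpha+b-\sqrt\gamma\big),\qquad\gamma=(1+2\alpha+b)^2-6b+3 .$$
For $b>1/2$ it lies in $(0,1)$, and $\lambda_0'=(1-\lambda_0)/\sqrt\gamma>0$. Consequently $\Delta_0(b)=\Delta(b,\lambda_0(b))$ increases for $b\ge3$, and $\Delta_0(3)<0$. Let $b^*$ be its unique zero above $3$. Then $3<b^*<3+\sqrt6$. There are two cases.

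**(i) $\beta=0$.** By (11), $v$ is bounded. It therefore tends to $V<\infty$, and (12) forces $G(V)=0$. Since $V>1$ and $G(1)=2(1-\lambda^2)>0$, both roots of $G$ are real and exceed one. Hence $b>3$ and $\Delta(b,\lambda)\ge0$.

Since $\lambda<1<(1+2\alpha+b)/3$, equation (10) gives $\lambda=\lambda_0$. Therefore $b\ge b^*$. The right side of (12) is negative at the smaller root of $G$, so $v$ cannot reach that root at finite $t$. Thus
$$V=\tfrac13\big(b-\sqrt{\Delta_0}\big).$$

**(ii) $\beta>0$.** Suppose $b>3$. Then (10) gives $\lambda>\lambda_0$. The function $v$ increases from $1$ to $\infty$, so it passes through $b/3$. At that point (12) requires $G(b/3)>0$. Hence $\Delta_0(b)<\Delta(b,\lambda)<0$, and $b<b^*$.

It follows that $\beta=0$ exactly when $b\ge b^*$. For small $\alpha$, $\Delta_0$ is also positive on an interval below $b=3$. The formal solution with $\tau>3$ on that interval is not realized.

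### 3.2. The occupation distribution

For $n\ge2$, $2\alpha p_n$ is the coefficient of $s^{n+1}$ in $y^2v(s)$. We use the transfer theorem [15]. It applies to a function analytic in a disc of radius greater than one, slit along $[1,\infty)$. If the function is $\sim y^{-r}(\ln1/y)^q$ as $s\to1$, with $r\ne0,-1,\dots$, then its coefficients are $\sim n^{r-1}(\ln n)^q/\Gamma(r)$. The corresponding $O$-estimates also transfer.

The required continuation follows from the differential equation. For $|s|=1$ and $s\ne1$ we have $\lambda s+2\alpha sF(s)\ne1$, so $v(s)\ne0$. The equation is regular at such a point, and $v$ continues past it.

Near $s=1$, suppose first that $\beta=0$. Then (12) has the form $\dot v=f(e^{-t},v)$, with $f$ holomorphic near $(0,V)$ and $f(0,V)=0$. Integrate from the real axis along vertical segments $|\mathrm{Im}\,t|\le4$. Gronwall's inequality shows that, for large $\mathrm{Re}\,t$, the solution exists in this strip and tends to $V$ uniformly. The strip covers a slit neighborhood of $s=1$.

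If $\beta>0$, the same argument applies to $w=e^{-t/2}v$. This function obeys $w\dot w=w^2-\beta+O(e^{-t/2})$ and tends to $\sqrt\beta$.

**(i) $b<b^*$.** Here $y^2v\sim\sqrt\beta\,y^{3/2}$, which gives $p_n\sim(3/8\alpha)\sqrt{\beta/\pi}\,n^{-5/2}$.

**(ii) $b=b^*$.** The quantity $x=b/3-v$ decreases to zero and obeys $\dot x=-3x^2/2v+O(e^{-t})$. Equation (12) also gives $\dot x\ge-3x^2/2$, so $1/x=O(t)$. Therefore $d(1/x)/dt\to9/2b$, and $x\sim2b/9t$.

This extends to the strip, where $\dot v\sim2b/9t^2$ and the next two derivatives are $O(|t|^{-3})$. Hence
$$\frac{d^3}{ds^3}(y^2v)=\frac{2\dot v-3\ddot v+\dddot v}{y}\sim\frac{4b}{9y\ln^2(1/y)},$$
and $p_n\sim2b/(9\alpha n^3\ln^2n)$.

**(iii) $b>b^*$.** Now $\partial_vf(0,V)=-\nu$, with $\nu=b/V-3>0$. We must show that the singular term of order $y^\nu$ is really present. By (4), $Z_{n+1}/Z_n\to1$. Pringsheim's theorem then shows that $v$ is singular at $s=1$.

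If $\nu$ is not an integer, the Briot–Bouquet theorem [16] provides a solution $u(y)$ of $y\,du/dy=-f(y,u)$ that is holomorphic at $0$, with $u(0)=V$. The difference $w=v-u$ obeys $\dot w=-w\,[\nu+O(|y|+|w|)]$, and it is not identically zero. Thus $w\sim c\,y^\nu$ with $c\ne0$.

If $\nu$ is an integer, let $u$ be the polynomial of degree less than $\nu$, with $u(0)=V$, that solves this equation up to $O(y^\nu)$. Then
$$y\,\frac{dw}{dy}=w\,[\nu+g(y,w)]+y^\nu h(y),$$
with $g$ and $h$ holomorphic and $g(0,0)=0$. This gives first $w=O(|y|^{\nu-\epsilon})$ for every $\epsilon>0$, and then
$$w/y^\nu=h(0)\ln y+c+O(|y|^{1/2}).$$
If $h(0)$ vanished, $w/y^\nu$ would satisfy a regular differential equation at $y=0$, and $v$ would be holomorphic there. So $h(0)\ne0$.

In both cases $p_n\sim C\,n^{-\nu-3}$ with $C>0$.

### 3.3. The singularity at $b^*$

Let $b\uparrow b^*$, and put $\delta=-\Delta(b,\lambda)/3$ and $\delta_0=-\Delta_0(b)/3$. By Section 3.1, $0<\delta<\delta_0\to0$. All constants below are uniform in this limit.

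Define $T$ by $v(T)=b+1$. On $[0,T]$ the last two terms of (12) are nonpositive, so
$$0\le2v\dot v\le G(v),\qquad 2\beta e^T\le G(b+1).$$
On the other hand, (11) gives $\beta e^T\ge b+1$. Thus $T=\ln(1/\beta)+O(1)$.

The bound on $\dot v$ implies
$$\Big|\frac{d}{dt}G(v)^{-1/2}\Big|\le\frac{|G'(v)|}{4v\sqrt{G(v)}}\le1 .$$
Since $G(1)$ and $G(b+1)$ are bounded away from zero, it follows that
$$1/G(v(t))\le C\big(1+\min(t,T-t)\big)^2 .$$

The second term in (12) is $O(e^{-t})$; near $t=0$ this uses $v-1\le e^t-1$, which follows from $v_n\le1$. The third term is $O(e^{-(T-t)})$. Dividing (12) by $G(v)$ and integrating, we obtain
$$T+O(1)=\int_1^{b+1}\frac{2u\,du}{3(u-b/3)^2+\delta}=\frac{2\pi b}{3\sqrt{3\delta}}+O(1).$$

In particular $\beta\le C\exp(-c/\sqrt{\delta_0})$ for some $c>0$. By (10), $\lambda-\lambda_0\asymp\beta$. Hence $\delta=\delta_0+O(\beta)$, and we may replace $\delta$ by $\delta_0$ in the last formula. It remains to insert $3\delta_0=\Delta_0'(b^*)(b^*-b)+O((b^*-b)^2)$. Collecting the results of this section, we arrive at the following.

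**Result 2.** *For $\sigma=1$ the critical distribution satisfies*
$$p_n\sim\begin{cases}\dfrac3{8\alpha}\sqrt{\dfrac\beta\pi}\;n^{-5/2},\quad\beta>0, & 0\le b<b^*,\\[3mm] \dfrac{2b^*}{9\alpha}\,\dfrac1{n^3\ln^2n}, & b=b^*,\\[3mm] C\,n^{-\tau},\quad\tau=\dfrac bV=\dfrac{3b}{b-\sqrt{\Delta_0}}, & b>b^*.\end{cases}$$
*For $b\ge b^*$ the critical density is $(1-\lambda_0)/2\alpha$. As $b\uparrow b^*$,*
$$\frac{1-\lambda_0(b)}{2\alpha}-\phi_c(b)\asymp\beta\asymp\exp\Big(-\frac{C_*}{\sqrt{b^*-b}}\Big),\qquad C_*=\frac{2\pi b^*}{3\sqrt{\Delta_0'(b^*)}} .\tag{13}$$

The two exponents for $b\ne b^*$, and the formula for $\lambda_0$, are those found formally in [7]. The law at $b^*$ and equation (13) are new. They show that $\phi_c$ has the same Taylor expansion on both sides of $b^*$ but is not analytic there.

Equation (11) also identifies the crossover scale. It gives $v\asymp1+\sqrt{\beta/y}$, and hence
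$$1+\langle m\min(m,n)\rangle\asymp1+\sqrt{\beta n}$$
uniformly near $b^*$. The $5/2$ law therefore controls this truncated moment only for $n\gtrsim1/\beta$. For $\alpha=0.2$ the formulas above give $b^*\simeq4.25$ and $C_*\simeq5.2$, so this scale grows very quickly. A slow crossover near $b^*$, attributed in [7] to finite size, is thus present in the infinite system as well.

## 4. Slowly decaying chipping rates

We now take $0<\sigma<1$ and $b>0$, and put $a=1-\sigma$. For $m>n$ we have $f_n(m)=2m^{-\sigma}\sum_{k>n}(m-k)_+$. Therefore
$$2\alpha b\langle f_n\rangle\le2bJ_n,\qquad J_n=\sum_{k>n}k^{-\sigma}v_k .\tag{14}$$

### 4.1. A criterion for finite variance

For all $m$ and $N\ge1$,
$$\sum_{k=N+1}^{2N}(m-k)_+\le\tfrac12(3N)^\sigma f_N(m).$$
For $m\le3N$ this follows by extending the sum to infinity. For $m>3N$, bound the sum by $N(m-N-1)$ and use $2N/(m-N)\le3N/m\le(3N/m)^\sigma$.

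Since $c_n$ decreases, $c_N\le V_N^2/N$. Set $u_N=3V_N/(2bN^a)$. Equation (6) then gives
$$V_{2N}\le(1+u_N)V_N,\qquad u_{2N}\le2^{-a}(1+u_N)u_N .$$
If $u_N<2^a-1$ for some $N$, then $u_{2^jN}$ decays geometrically and $V_n$ is bounded. The converse is obvious, so
$$V<\infty\quad\Longleftrightarrow\quad u_N<2^a-1\ \text{ for some }N\ge1 .\tag{15}$$
When $V<\infty$ the sequence $c$ is summable, and so $\beta=0$.

The first sum rule in (7) shows that $\langle m^{2-\sigma}\rangle<\infty$. By dominated convergence,
$$V_N\le1+2\alpha\langle m\min(m,N)\rangle=o(N^\sigma).$$
For $\sigma\le1/2$ this implies $u_N\to0$. Hence $V<\infty$ for every $b>0$.

For $\sigma>1/2$ there are three possibilities: $\beta>0$; $V<\infty$; or $\beta=0$ with $V=\infty$. The first is described by (9). We treat the other two in turn, and call the last one multicritical.

### 4.2. The stretched-exponential phase

Let $V<\infty$ and $\kappa^*=b/(aV)$. We show that $-\ln F_n\sim\kappa^*n^a$.

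**(i) Upper bound.** Put $\psi_n=e^{\kappa n^a}$, $S_N=\sum_{n\le N}\psi_nv_n$, and
$$\rho_m(\kappa)=\frac{\sum_n\psi_nf_n(m)}{2\sum_n\psi_n(m-n)_+}.$$
Compare the sums over $i=m-n$ with integrals. Concavity gives the dominating bound $\psi_{m-i}\le\psi_me^{-\kappa a\,i/m^\sigma}$, and one finds $\rho_m\to1/(\kappa a)$ as $m\to\infty$.

The ratio $\rho_m$ is a weighted mean of $m^{-\sigma}(m-n-1)/2$, which decreases with $n$. It can therefore only increase if $\kappa$ is lowered or the sums are restricted to $n\le N$. If $\rho_m\ge\rho$ for all $m>m_0$, multiplying (6) by $\psi_n$ and summing gives
$$\sum_{i+j\le N}\psi_{i+j}v_iv_j\ge2b\rho\,(S_N-\psi_{m_0}V).\tag{16}$$

We first treat small $\kappa$. Choose $\kappa_0$ and $m_0$ so that (16) holds with $2b\rho=9V$ for all $\kappa\le\kappa_0$. Then choose $0<\kappa_1\le\kappa_0$ so that $\psi_{m_0}\le2$ for $\kappa\le\kappa_1$. The left side of (16) is at most $S_N^2$, so $(S_N-3V)(S_N-6V)\ge0$. Since $S_N$ is continuous in $\kappa$ and at most $V$ at $\kappa=0$, we get $S_N\le3V$ for all $\kappa\le\kappa_1$ and all $N$.

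Next let $\kappa<\kappa^*$, and suppose that $S_N$ is bounded at the parameter $a\kappa$. For $j\le i$ we have $\psi_{i+j}/\psi_i\le\psi_j^{\,a}$. By dominated convergence,
$$\sum_{j\le i}v_j\,\psi_{i+j}/\psi_i\to V\qquad(i\to\infty).$$
For any $\epsilon>0$, the left side of (16) is thus at most $2(V+\epsilon)S_N+C_\epsilon$. On the right, $2b\rho$ can be taken arbitrarily close to $2b/(\kappa a)>2V$. Hence $S_N$ is bounded at $\kappa$.

Iterating this step gives $v_n=O(e^{-\kappa n^a})$ for every $\kappa<\kappa^*$. The same bound holds for $F_n\le Z_n$.

**(ii) Lower bound.** Put $U_n=V-V_n$. For $n\ge1$, equations (6) and (14) give
$$2v_n\sum_{j<n/2}v_j\le c_n\le2b\,n^{-\sigma}U_n .$$
Thus $U_{n-1}/U_n\le1+(b/V+o(1))n^{-\sigma}$, and $\ln U_n\ge-(\kappa^*+o(1))n^a$. Moreover
$$U_n\le2\alpha n^2F_n+2\alpha\langle m^2\,\mathbf 1_{m>2n}\rangle .$$
By (i) the last term is negligible compared with $U_n$, and the claim follows.

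### 4.3. The multicritical state

Let $\sigma>1/2$, $\beta=0$ and $V=\infty$. By (8), $M_n=\sup_{k\ge n}\sqrt k\,v_k$ is finite. Equations (6), (8) and (14) give
$$M_n^2\le2bJ_n\le\frac{2bM_n\,n^{1/2-\sigma}}{\sigma-1/2}.$$
Hence $v_n=O(n^{-\sigma})$. Together with (15), this shows that $V_n\asymp n^a$.

To find the amplitude, write $f_n(m)=\sum_{k>n}L_{nk}(m-k)_+$, where $L_{nk}$ is the second difference of $f_n$ at $k$. For real $x>n$,
$$f_n''(x)=(1+a)a\,x^{-\sigma}+(2n+1)\sigma a\,x^{-1-\sigma}+n(n+1)\sigma(1+\sigma)\,x^{-2-\sigma}$$
is positive and decreasing. So $L_{nk}$ is positive and decreasing in $k>n$. Summation by parts, whose boundary term vanishes because $\sigma>1/2$, gives
$$2\alpha\langle f_n\rangle=\sum_{k>n}L_{nk}v_k=\sum_{k>n}\ell_{nk}(V_k-V_n),\qquad\ell_{nk}=L_{nk}-L_{n,k+1}\ge0 .\tag{17}$$

Let $A=\limsup V_n/n^a$, and take a sequence of $n$ along which it is attained. The functions $n^\sigma v_{\lfloor nx\rfloor}$ are nonincreasing and bounded by $Cx^{-\sigma}$. By Helly's theorem a subsequence converges to some $u(x)$. Dominated convergence in (6) and (17) gives
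$$\int_0^1u(x)u(1-x)\,dx=b\int_1^\infty\varphi''(x)u(x)\,dx,\qquad\varphi(x)=x^{-\sigma}(x-1)^2 .\tag{18}$$

We compare $u$ with $u_A=Aa\,x^{-\sigma}$. The function $W(x)=\int_0^x(u-u_A)$ is nonpositive and vanishes at $x=0$ and $x=1$. Since $g(x)=(u+u_A)(1-x)$ is nondecreasing and $\varphi'''<0$, integration by parts gives
$$(u*u-u_A*u_A)(1)=-\int_0^1W\,dg\ge0,\qquad\int_1^\infty\varphi''\,(u-u_A)\,dx=-\int_1^\infty\varphi'''\,W\,dx\le0 .$$
So for $u_A$ the left side of (18) is at most the right side. The integrals are
$$\int_0^1x^{-\sigma}(1-x)^{-\sigma}dx=\mathrm B(a,a),\qquad\int_1^\infty\varphi''x^{-\sigma}dx=\frac{1+\sigma}{4\sigma^2-1},$$
where $\mathrm B$ is Euler's beta function. Therefore $Aa\le bC_\sigma$, with
$$C_\sigma=\frac{1+\sigma}{(4\sigma^2-1)\,\mathrm B(1-\sigma,1-\sigma)} .$$

The same argument applied to the lower limit, which is positive, reverses each inequality. Hence $V_n\sim bC_\sigma n^a/a$. Two applications of the monotone density theorem give
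$$F_n\sim\frac{b\,\sigma C_\sigma}{2\alpha}\,n^{-1-\sigma}.\tag{19}$$

### 4.4. The phase diagram

Fix $\alpha$ and $1/2<\sigma<1$.

**(i) At most one $b$ is multicritical.** Suppose that $b<b'$ both are, and mark the quantities at $b'$ with a prime. The difference $D_n=V_n-V_n'$ vanishes at $n=0$ and tends to $-\infty$ by Section 4.3.

Suppose it has a positive maximum at some $n\ge1$. With $\tilde v=v+v'$, which is nonincreasing,
$$c_n-c_n'=\tilde v_0D_n-\sum_{j<n}(\tilde v_{n-1-j}-\tilde v_{n-j})D_j\ge\tilde v_nD_n>0 .$$
But (6) and (17) give
$$c_n-c_n'\le b\sum_{k>n}\ell_{nk}(D_k-D_n)\le0,$$
a contradiction. Hence $V_n\le V_n'$ for all $n$.

Equations (7) and (17) at $n=0$ now imply $1-\lambda^2<1-\lambda'^2$. This contradicts the monotonicity of $\lambda_c$ in Result 1.

**(ii) The other two phases are open.** By (8) and monotonicity, $F_n\le Cn^{-3/2}$ uniformly in $b$. As $b$ converges, every limit point of the critical states is therefore a steady state with $\lambda+2\alpha\phi=1$. By Result 1 it is the critical state at the limiting $b$, so the critical state depends continuously on $b$.

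Since $2-\sigma<3/2$, the same tail bound shows that $\beta$ in (7) is continuous. Thus the set of $b$ with $\beta>0$ is open. The set with $V<\infty$ is open by (15).

**(iii) Both phases occur.** Since $V_1\le2$, criterion (15) holds for $b>3/(2^a-1)$.

For $b\le1$ the second sum rule gives $4\alpha\lambda\le(1-\lambda)^2+2b(1-\lambda)\le3(1-\lambda)$. With (7), (8) and (14) this yields
$$\beta\ge\frac{4\alpha}{4\alpha+3}-2b\,\zeta(\sigma+\tfrac12),$$
which is positive for small $b$.

Two disjoint nonempty open sets cannot cover $(0,\infty)$, so a multicritical value exists. By (i) it is unique, and by connectedness it separates the two phases. This completes the proof of the following.

**Result 3.** *Let $\alpha>0$ and $0<\sigma<1$. There is a threshold $b^*(\alpha,\sigma)$, equal to zero for $\sigma\le1/2$ and positive and finite for $\sigma>1/2$, with these properties.*

- *For $0<b<b^*$, the critical tail $F_n=\sum_{k>n}p_k$ is given by (9) with $\beta>0$. This corresponds to $\tau=5/2$.*
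- *For $b=b^*>0$, it is given by (19). This corresponds to $\tau=2+\sigma$.*
- *For $b>b^*$, the variance is finite and*
$$-\ln F_n\sim\frac bV\,\frac{n^{1-\sigma}}{1-\sigma},\qquad V=\lambda_c+\alpha\langle m(m+1)\rangle .$$

## 5. Summary and Discussion

We have classified the mean-field steady states of the zero-range process with diffusion, for chipping rates $1+b/k^\sigma$ with $0<\sigma\le 1$. For $b>0$ the critical distribution behaves as follows. For $\sigma<1$ the statements were proved for the cumulative tail.

| | $b<b^*$ | $b=b^*$ | $b>b^*$ |
|---|---|---|---|
| $\sigma=1$ | $\tau=5/2$ | $k^{-3}(\ln k)^{-2}$ | $\tau=b/V$ |
| $1/2<\sigma<1$ | $\tau=5/2$ | $\tau=2+\sigma$ | stretched exponential |
| $\sigma\le1/2$ | absent | absent ($b^*=0$) | stretched exponential |

Above the threshold, the leading decay is that of the ordinary ZRP with $b$ replaced by $b/V$. This has a simple reading. At criticality the occupation of a large urn has drift $-b/k^\sigma$ and diffusion constant $(1+\lambda+2\alpha\langle m^2\rangle)/2=V$.

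Below the threshold $V$ is infinite, and the exponent is that of the chipping model. The insensitivity of this exponent to a small $b$, observed in [7] for $\sigma=1$, holds exactly when $\sigma>1/2$. For $\sigma=1$ the jump of $\tau$ at $b^*$ is accompanied by a tail amplitude that vanishes faster than any power of $b^*-b$.

All statements concern the steady states of (1), and condensation here means the absence of such a state above $\phi_c$. We have not proved that time-dependent solutions converge to these states. The nearest-neighbor ring with biased chipping also remains open; for $b>0$ the evidence there is still the numerical study of [7].
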